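\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hot}{\widehat{\otimes}}

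\title{Reconstruction and Classification of Noncommutative Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A dynamical system $(A,\T^n,\alpha)$ is a noncommutative principal torus bundle in the sense of S.~Wagner if it becomes trivial after smooth localization. His Reconstruction Theorem identifies these systems with principal torus bundles when $A=C^\infty(P)$ and $P$ is compact. We prove a reconstruction theorem for every manifold and every Lie group. For linear groups we extend it to bundles of matrix algebras, where freeness is replaced by a trace condition on the stabilizers. For compact groups acting on Fr\'echet algebras with self-conjugate invariant center, we show that local triviality can be tested on the fibres. Counterexamples show that neither linearity nor self-conjugacy can be omitted. Finally, we classify, up to completion, the noncommutative principal torus bundles over an arbitrary locally m-convex Fr\'echet algebra. This solves Wagner's classification problem for these algebras.
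\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A manifold is determined by its algebra of smooth functions, so every property of a smooth group action can in principle be read off from the induced action on this algebra. For principal bundles there are two properties to start from. The first is freeness. It leads to Hopf--Galois extensions and to free actions on $C^*$-algebras \cite{BDH17}. Free actions of compact abelian groups on unital $C^*$-algebras were classified by Schwieger and Wagner \cite{SW17a}; related torus bundles appear in \cite{ENO09}. The second property is local triviality. Tobolski \cite{To22} expresses it for $C^*$-algebras through partitions of unity. In the smooth setting Wagner \cite{Wa13} expresses it through localization over the center, and this is the approach studied here (see also \cite{Wa11a}, and \cite{Wa14} for finite abelian groups).

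Let $(A,G,\alpha)$ be a dynamical system, $B:=A^G$ its fixed point algebra and $Z:=C_A^G$ the invariant part of the center $C_A$. The \emph{smooth localization} at $z\in Z$ is
\[A_{\{z\}}:=C^\infty(\R,A)\big/\,\overline{(1-tz)\,C^\infty(\R,A)},\]
where $t$ is the coordinate of $\R$. We call $z$ \emph{real} if $\psi(z)\in\R$ for all $\psi$ in the spectrum $\Gamma_Z$.

\begin{definition}\label{def:ncp}
(Noncommutative principal bundles). Let $G$ be compact.

(a) For a finite-dimensional representation $(\pi,V)$ of $G$, a \emph{$\pi$-unit} is an invertible $u\in A\otimes\End(V)$ with $\alpha_g(u)=u\,\pi(g)$ for all $g\in G$. The system is \emph{trivial} if it has a $\pi$-unit for every irreducible, hence for every, $\pi$.

(b) A \emph{chart} at $\chi\in\Gamma_Z$ is an element $z\in Z$ such that $\chi(z)\in\R^\times$ and $A_{\{z\}}$ is trivial. The system is a \emph{noncommutative principal $G$-bundle} if there is a chart at every $\chi$. It is \emph{strict} if the charts can be chosen real.
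\end{definition}

For $G=\T^n$, part (a) asks for a unit in every isotypic component, exactly as in \cite{Wa13}. For general $G$ it is the cleftness of \cite{SW17b}. Part (b) needs a comment.

\begin{remark}
(The reality condition). Definition~8.2 of \cite{Wa13} only asks for $\chi(z)\neq0$. Taken literally this is too weak, because $z=i$ gives $A_{\{z\}}=0$. Excluding the zero algebra does not help. Let $\T$ rotate $S^2$ about the $x_3$-axis and take the nowhere vanishing function $z=1+ix_3$. Then $A_{\{z\}}\neq0$, as the equator survives. Since $1-x_3^2$ and $1-tz$ have no common zero, $x_1+ix_2$ is a unit of $A_{\{z\}}$, although the action has fixed points. So a reality condition has to be understood in \cite{Wa13}, and all charts constructed there are real. Definition~\ref{def:ncp} contains both natural readings, and we treat both.
\end{remark}

The Reconstruction Theorem \cite[Theorem 8.11]{Wa13} says that principal $\T^n$-bundles give noncommutative principal $\T^n$-bundles, and that the converse holds for $C^\infty(P)$ if $P$ is compact. After some preparation in Section~\ref{sec:fibres}, we remove both restrictions in Section~\ref{sec:recon} and allow noncommutative fibres. For a non-compact group, triviality is expressed by a convolution-invertible equivariant map $C^\infty(G)\to A$ (Definition~\ref{def:cleft}), and properness of the action has to be recovered as well.

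\begin{theo}
Let a Lie group $G$ act smoothly on a bundle $\bA\to P$ of $m\times m$ matrix algebras over a manifold $P$. If $m>1$, assume that $G$ is linear. Then $\Gamma\bA$ is locally smoothly cleft if and only if $G$ acts properly on $P$ and each $h\neq e$ fixing a point $p$ has trace zero on $\bA_p$. For compact $G$, this holds if and only if $\Gamma\bA$ is a (strict) noncommutative principal $G$-bundle.
\end{theo}

For $m=1$ the condition says that $P$ is a principal $G$-bundle. For $m>1$ a paradoxical decomposition shows that the theorem fails without linearity.

Section~\ref{sec:fibrewise} turns to general algebras. If $Z$ is self-conjugate, a compact group action on a Fr\'echet algebra is a noncommutative principal bundle if and only if all its fibres over $\Gamma_Z$ are trivial. This parallels the fibrewise criterion for freeness in \cite[Section 5]{BDH17}. An example over the disc algebra shows that self-conjugacy is needed.

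Sections~\ref{sec:saturated} and \ref{sec:class} address \cite[Open Problem 9.1]{Wa13}, which asks for a classification of the noncommutative principal torus bundles with a given fixed point algebra. The trivial ones were classified up to completion in \cite{Wa12}.

\begin{theo}
Let $B$ be a Fr\'echet algebra. Up to completion, a noncommutative principal $\T^n$-bundle with fixed point algebra $B$ is determined by a homomorphism $\varphi:\Z^n\to\Pic(B)$ and a point of a principal homogeneous space under $H^2(\Z^n,C_B^\times)_\varphi$. The homomorphisms which occur are exactly those that are unobstructed, tame and locally free.
\end{theo}

The cohomological mechanism is known for strongly graded rings \cite{CG01} (see also \cite{AW26}) and for free $C^*$-actions \cite{SW17a}. Neither theory applies directly, since our bundles need not be strongly graded and a strongly graded algebra need not have a locally convex completion. What we add is the passage from local triviality to invertible Fr\'echet bimodules, the exact condition for a completion to exist, and the description of the $\varphi$ that occur. The final section lists what remains open.

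\section*{Preliminaries and Notations}

Manifolds, Lie groups and compact groups are second countable. A Lie group is \emph{linear} if it has a faithful finite-dimensional representation; compact Lie groups are linear. Algebras are complex and unital. Locally convex algebras and modules are Hausdorff and have jointly continuous multiplication. A \emph{dynamical system} is a continuous action of a group on a locally convex algebra by automorphisms. Smoothness of an action passes to $C^\infty(\R,A)$ and to quotients by closed invariant ideals, so charts need no extra smoothness condition. Products of subspaces denote linear spans.

An \emph{m-seminorm} is a continuous submultiplicative seminorm $p$ with $p(1)=1$. A \emph{Fr\'echet algebra} is a complete algebra whose topology is given by countably many m-seminorms. An element of a Fr\'echet algebra is invertible if it is invertible in the Banach completion with respect to every m-seminorm \cite[Section 5]{Mi52}.

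We write $\Gamma_Z$ for the space of continuous characters of $Z$, with the topology of pointwise convergence, and $\m_\chi:=\ker\chi$. For a locally convex $Z$-module $E$, the module $E_{\{z\}}$ is defined by the same formula as $A_{\{z\}}$, and $E(\chi):=E/\overline{\m_\chi E}$ is the \emph{fibre} at $\chi$. Numbers in \cite{Wa13} refer to the arXiv version.

\section{Smooth Localization and the Fibres of a Dynamical System}\label{sec:fibres}

In this section we compare the localizations of a system with its fibres. One direction is immediate.

\begin{lemma}\label{lem:eval}
If $G$ is compact and there is a chart at $\chi$, then $A(\chi)$ is trivial.
\end{lemma}

\begin{proof}
For a chart $z$, evaluation at $t=1/\chi(z)$ induces an equivariant unital homomorphism $A_{\{z\}}\to A(\chi)$. It maps $\pi$-units to $\pi$-units.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $G$ be compact and $A$ complete.
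\begin{itemize}
\item[(a)] A $\pi$-unit of $A(\chi)$ and its inverse have representatives $u,v\in A\otimes\End(V)$ with $\alpha_g(u)=u\pi(g)$ and $\alpha_g(v)=\pi(g)^{-1}v$.
\item[(b)] If $G$ is abelian and $A_\pi$ is the isotypic component of a character $\pi$, then the $\pi$-components of $A(\chi)$ and $A_{\{z\}}$ are $A_\pi(\chi)$ and $(A_\pi)_{\{z\}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Replace arbitrary representatives $u,v$ by $\int_G\alpha_g(u)\pi(g)^{-1}dg$ and $\int_G\pi(g)\alpha_g(v)\,dg$. Their classes do not change.

(b) The first integral defines a continuous $Z$-linear projection $A\to A_\pi$. It maps $\overline{\m_\chi A}$ onto $\overline{\m_\chi A_\pi}$ and induces the identity on the $\pi$-component of $A(\chi)$. The same argument applies to $C^\infty(\R,A)$ and the ideal defining $A_{\{z\}}$.
\end{proof}

For the other direction we adapt Allan's local principle \cite{Al68} to smooth localization.

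\begin{proposition}\label{prop:local}
\emph{(}Local principle\emph{)}. Let $R$ be a Fr\'echet algebra, $Z$ a closed central unital subalgebra, $z\in Z$ and $w\in R$. If $w$ is invertible in $R(\psi)$ for all $\psi\in\Gamma_Z$ with $\psi(z)\in\R^\times$, then $w$ is invertible in $R_{\{z\}}$.
\end{proposition}

\begin{proof}
Suppose not. As $R_{\{z\}}$ is a Fr\'echet algebra, $w$ is not invertible in one of its Banach completions $D$. By symmetry we may assume that $w$ lies in a maximal left ideal $M$ of $D$. By Schur's Lemma, central elements act on the simple Banach module $D/M$ as scalars. So $Z$ acts by some $\psi\in\Gamma_Z$, and $C^\infty(\R)$ acts by evaluation at some $t_0\in\R$. The relation $tz=1$ gives $\psi(z)=1/t_0\in\R^\times$. The action of $R$ on $D/M$ factors through $R(\psi)$, so $w$ acts invertibly. But $w$ annihilates $1+M$, a contradiction.
\end{proof}

\section{Reconstruction of Principal Bundles with Arbitrary Structure Group}\label{sec:recon}

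Throughout this section $G$ is a Lie group and $\mathcal E'(G)$ is the convolution algebra of compactly supported distributions on $G$. Put $(R_gf)(x):=f(xg)$, so that $\langle\mu*\delta_g,f\rangle=\langle\mu,R_gf\rangle$. We use the smooth version of the cleft extensions of \cite{DT86}.

\begin{definition}\label{def:cleft}
(Smoothly cleft systems). Let $A$ be a Fr\'echet algebra. The continuous linear maps $C^\infty(G)\to A$ form an algebra under convolution, $\gamma*\gamma':=m_A\circ(\gamma\hot\gamma')\circ\Delta$, where $m_A$ is the multiplication and $(\Delta f)(x,y)=f(xy)$. A \emph{cleaving map} is an invertible element $\gamma$ of this algebra with $\gamma\circ R_g=\alpha_g\circ\gamma$ for all $g$. The system is \emph{locally smoothly cleft} if for each $\chi\in\Gamma_Z$ there is a real $z\in Z$ with $\chi(z)\neq0$ such that $A_{\{z\}}$ has a cleaving map.
\end{definition}

For instance, $f\mapsto\sum_k\widehat f(k)U^k$ is a cleaving map for a smooth noncommutative torus.

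\begin{lemma}\label{lem:char}
If a group $G$ acts on a manifold $P$ by diffeomorphisms, then every character $\chi$ of $Z=C^\infty(P)^G$, continuous or not, is evaluation at a point.
\end{lemma}

\begin{proof}
It suffices to find a common zero of $\m_\chi$. If there is none, then countably many $f_j\in\m_\chi$ have no common zero. Choose $\epsilon_j>0$ such that $f:=\sum\epsilon_j|f_j|^2$ and $g:=\sum2^{-j}\epsilon_j|f_j|^2$ converge in $C^\infty(P)$. A function in $Z$ without zeros is invertible in $Z$. Hence $\chi(y)\in y(P)$ for all $y\in Z$, and $\chi$ is positive. From $g-\sum_{j\le N}2^{-j}\epsilon_j|f_j|^2\le2^{-N}f$ we get $0<\chi(g)\le2^{-N}\chi(f)$ for all $N$, which is absurd.
\end{proof}

\begin{notation}
Let $\bA\to P$ be an algebra bundle with fibre $M_m(\C)$ and $(\Gamma\bA,G,\alpha)$ a smooth dynamical system. The action on the center $C^\infty(P)$ comes from a smooth right action on $P$ (cf.\ the proof of \cite[Theorem 8.11]{Wa13}). Since $\alpha_g$ maps the sections vanishing at $pg$ onto those vanishing at $p$, this action lifts to a smooth right action $a\mapsto a\cdot g$ on $\bA$ with
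\[(\alpha_gs)(p)=s(pg)\cdot g^{-1}.\]
We have $Z=C^\infty(P)^G$, and the real elements of $Z$ are the real-valued functions. For such a function $z$ and $U:=\{z\ne0\}$, the map sending $[F]$ to $x\mapsto F(1/z(x))(x)$ is an equivariant isomorphism of Fr\'echet algebras $\Gamma\bA_{\{z\}}\to\Gamma\bA_U$ \cite[Theorem 5.5]{Wa13}.

A continuous linear map $\gamma:C^\infty(G)\to\Gamma\bA_U$ gives a family $u(x)\in\bA_x\otimes\mathcal E'(G)$, $x\in U$, by $\langle u(x),f\rangle=\gamma(f)(x)$. Convolution of maps corresponds to the pointwise product of families, and $\gamma$ is equivariant if and only if
\begin{equation}\label{eq:equiv}
u(xg)=(u(x)\cdot g)*\delta_g\qquad(x\in U,\ g\in G).
\end{equation}
\end{notation}

\begin{theorem}\label{thm:recon}
\emph{(}Reconstruction Theorem\emph{)}. In this situation, assume that $m=1$ or that $G$ is linear. Then the following are equivalent:
\begin{itemize}
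\item[(a)] The system $(\Gamma\bA,G,\alpha)$ is locally smoothly cleft.
\item[(b)] The action on $P$ is proper, and for all $p\in P$ and $e\neq h\in G_p$ the map $a\mapsto a\cdot h$ on $\bA_p$ has trace zero.
\end{itemize}
If $G$ is compact, they are also equivalent to each of the following:
\begin{itemize}
\item[(c)] The system is a strict noncommutative principal $G$-bundle.
\item[(d)] The system is a noncommutative principal $G$-bundle.
\end{itemize}
\end{theorem}

\begin{proof}
For $h\in G_p$ write $a\cdot h=w_h^{-1}aw_h$ with $w_h\in\bA_p^\times$ and $w_e=1$. The trace in (b) is $\tr(w_h^{-1})\tr(w_h)$. We proceed in five steps.

(i) \emph{Assertion (a) implies properness.} Let $p_j\to p$ and $p_jg_j\to p'$. Choose a real $z$ with $z(p)\ne0$ and a cleaving map $\gamma$ over $U=\{z\neq0\}$. As $z$ is invariant, $z(p')=z(p)$. So for large $j$ the points $p_j$ and $p_jg_j$ lie in a compact set $K\subseteq U$. By continuity of $\gamma$ there is a compact $L\subseteq G$ with $\supp u(x)\subseteq L$ for all $x\in K$. These supports are non-empty because $u(x)$ is invertible. By \eqref{eq:equiv} we have $\supp u(p_jg_j)=(\supp u(p_j))\,g_j$. Hence $g_j\in L^{-1}L$, and the action is proper.

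(ii) \emph{Assertion (a) implies the trace condition.} For $h\in G_p$, equation \eqref{eq:equiv} at $x=p$ reads
\[u(p)^{-1}(w_h\otimes\delta_e)\,u(p)=w_h\otimes\delta_h .\]
If $m=1$, this gives $h=e$. Otherwise apply a faithful representation $(\pi,V)$, extended to $\mathcal E'(G)$, and take traces:
\begin{equation}\label{eq:trace}
\tr(w_h)\dim V=\tr(w_h)\tr\pi(h).
\end{equation}
The group $G_p$ is compact by (i), so $\tr\pi(h)\ne\dim V$ for $h\neq e$. Thus $\tr w_h=0$.

(iii) \emph{Assertion (b) gives a solution of \eqref{eq:equiv} at $p$.} The trace of $h$ on $\bA_p$ is continuous in $h$ and equals $m^2$ at $e$. So the compact group $H:=G_p$ is discrete, hence finite. A power of $w_h$ is scalar, so $\tr w_h^{-1}$ is a positive multiple of $\overline{\tr w_h}$. Therefore $\tr w_h=0$ for $h\ne e$. For each irreducible representation $\rho$ of $H$, the projective representations $w_h\otimes1$ and $w_h\otimes\rho(h)$ then have the same multiplier and the same character, and so they are equivalent. The intertwiners combine to a unit $u_0$ of $\bA_p\otimes\C[H]$ with
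\[u_0=(u_0\cdot h)*\delta_h\qquad(h\in H).\]

(iv) \emph{Assertion (b) implies (a).} By Lemma~\ref{lem:char} it suffices to find a suitable $z$ at each $p\in P$. The Slice Theorem \cite{Pa61} gives an $H$-invariant submanifold $S\ni p$ such that $S\times_HG\to SG$ is a diffeomorphism onto an open set. The formula $(vh)(s):=(v(sh^{-1})\cdot h)*\delta_h$ defines a right action of $H$ on the sections of $\bA_S\otimes\C[H]$. Extend $u_0$ to a section and average over $H$. This gives an invariant section $v$ with $v(p)=u_0$. After shrinking $S$, it is invertible everywhere. By invariance,
\begin{equation}\label{eq:induce}
u(sg):=(v(s)\cdot g)*\delta_g
\end{equation}
is well defined on $SG$. It satisfies \eqref{eq:equiv} and has the inverse $\delta_{g^{-1}}*(v(s)^{-1}\cdot g)$. Writing $v=\sum_hv_h\otimes\delta_h$, the corresponding map is $\gamma(f)(sg)=\sum_hf(hg)\,v_h(s)\cdot g$. It is continuous into $\Gamma\bA_{SG}$, and so is the map given by the inverse family. Thus $\gamma$ is a cleaving map.

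Now take a real $H$-invariant bump function on $S$ which is non-zero at $p$ and has compact support $K$. By properness $KG$ is closed. So the invariant extension of this function to $SG$ extends by zero to some $z\in Z$. Restricting $\gamma$ to $\{z\ne0\}\subseteq SG$ proves (a).

(v) \emph{Compact groups.} If $\gamma$ is a cleaving map and $\pi\in C^\infty(G)\otimes\End(V)$ is a representation, then $(\gamma\otimes\id)(\pi)$ is a $\pi$-unit. Indeed, $\gamma\mapsto(\gamma\otimes\id)(\pi)$ is a unital algebra homomorphism. So (a) implies (c), which clearly implies (d).

Assume (d), and let $z$ be a chart at the evaluation in $p$. Then $[F]\mapsto F(1/z(p))(p)$ is a $G_p$-equivariant homomorphism $\Gamma\bA_{\{z\}}\to\bA_p$. For faithful $\pi$ it maps a $\pi$-unit to an invertible $u$ with $w_huw_h^{-1}=u\pi(h)$ for $h\in G_p$. So $w_h\otimes1$ is conjugate to $w_h\otimes\pi(h)$, and \eqref{eq:trace} holds. This gives the trace condition. Properness is automatic.
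\end{proof}

\begin{corollary}
For every manifold $P$ and every Lie group $G$, a smooth dynamical system $(C^\infty(P),G,\alpha)$ is locally smoothly cleft if and only if $P\to P/G$ is a principal $G$-bundle. For compact $G$, in particular for $G=\T^n$, this holds if and only if the system is a noncommutative principal $G$-bundle.
\end{corollary}

\begin{proof}
For $m=1$, assertion (b) says that the action is free and proper.
\end{proof}

In general, (b) makes $P/G$ an orbifold. Since $\dim\bA_p^{G_p}=m^2/|G_p|$, the orders of its isotropy groups divide $m^2$.

\section*{Example 1: A Paradoxical Structure Group}

We show that (a) does not imply (b) for all Lie groups when $m=3$. Let $\Lambda$ be the free group generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, and let $G:=\T^2\rtimes\Lambda$. The element $h:=(-1,1)\in\T^2$ is central in $G$. Each set $Y\subseteq\Z^2$ defines an idempotent $e_Y\in\mathcal E'(\T^2)$ whose Fourier transform is the indicator function of $Y$. For the dual action of $\Lambda$ on $\Z^2$ we have $\delta_\lambda e_Y\delta_\lambda^{-1}=e_{\lambda Y}$. The set $X:=\{k:k_1\text{ odd}\}$ is invariant, and $\delta_h=1-2e_X$.

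The stabilizers in $\Lambda$ of points of $X$ are abelian. An action of a free group of rank two with abelian stabilizers is paradoxical \cite[Chapter 4]{Wag85}. So there are a finite partition $X=\bigsqcup_{a,i}X_{ai}$, $a\in\{1,2\}$, and elements $\lambda_{ai}\in\Lambda$ with $X=\bigsqcup_i\lambda_{ai}X_{ai}$ for each $a$. Put $s_a:=\sum_i\delta_{\lambda_{ai}}e_{X_{ai}}$ and $t_a:=\sum_ie_{X_{ai}}\delta_{\lambda_{ai}}^{-1}$. Then
\[s_1t_1=s_2t_2=t_1s_1+t_2s_2=e_X,\qquad s_1t_2=s_2t_1=0.\]
Hence, with $w:=\diag(1,1,-1)$, the matrix
\[u_0:=\begin{pmatrix}1-e_X&0&s_1\\0&1-e_X&s_2\\t_1&t_2&1-e_X\end{pmatrix}\]
satisfies $u_0^2=1$ and $u_0=(w^{-1}u_0w)*\delta_h$.

Let $H:=\{e,h\}$ act on $M_3(\C)$ by conjugation with $w$, and put $\bA:=M_3(\C)\times_HG$ over $P:=H\backslash G$. Formula \eqref{eq:induce}, with $S$ a point and $v=u_0$, defines a cleaving map for $\Gamma\bA$. So (a) holds with $z=1$. But $h$ has trace $(\tr w)^2=1$ on the fibres.

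\section{Fibrewise Triviality of Noncommutative Principal Bundles}\label{sec:fibrewise}

We now leave the setting of manifolds. Call $Z$ \emph{self-conjugate} if for each $z\in Z$ there is $z^*\in Z$ with $\psi(z^*)=\overline{\psi(z)}$ for all $\psi\in\Gamma_Z$. Call $Z$ \emph{regular} if for each $\chi$ and each neighbourhood $U$ of $\chi$ there is a real $z$ which vanishes outside $U$ but not at $\chi$. Both properties hold if $A$ is a $C^*$-algebra. By Lemma~\ref{lem:char} they also hold if $C_A=C^\infty(P)$.

\begin{theorem}\label{thm:fibrewise}
\emph{(}Fibrewise criterion\emph{)}. Let $(A,G,\alpha)$ be a dynamical system with $G$ compact and $A$ complete. Assume that $A$ is a Fr\'echet algebra, or that $G$ is abelian and $B$ is a Fr\'echet algebra.
\begin{itemize}
\item[(a)] If $Z$ is self-conjugate, then the system is a noncommutative principal $G$-bundle if and only if $A(\chi)$ is trivial for every $\chi\in\Gamma_Z$.
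\item[(b)] Let $G=\T^n$ and let $Z$ be regular. Suppose that for each $\chi$ there are $c\in Z$ with $\chi(c)=1$ and an open $0$-neighbourhood $W\subseteq B$ with $1+cW\subseteq B^\times$; for example, suppose that $B^\times$ is open. Then the system is a strict noncommutative principal bundle if and only if every $A(\chi)$ is trivial.
\end{itemize}
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:eval}. For sufficiency, fix $\chi$. For each irreducible $(\pi,V)$ choose $u_\pi,v_\pi$ as in Lemma~\ref{lem:lift}(a). Put $R_\pi:=B$ if $G$ is abelian, and $R_\pi:=A\otimes\End(V)$ otherwise. By Lemma~\ref{lem:lift}, the products $u_\pi v_\pi$ and $v_\pi u_\pi$ lie in $1+\overline{\m_\chi R_\pi}$. By Proposition~\ref{prop:local}, $u_\pi$ is a $\pi$-unit of $A_{\{z\}}$ as soon as
\begin{equation}\label{eq:test}
u_\pi v_\pi,\ v_\pi u_\pi\in R_\pi(\psi)^\times\quad\text{whenever }\psi(z)\in\R^\times.
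\end{equation}

(a) There are countably many $\pi$, and each $R_\pi$ is metrizable. So there is a sequence $z_j\in\m_\chi$ such that, for every $\pi$, both products lie in $1+\overline{\sum_jz_jR_\pi}$. Choose $\epsilon_j>0$ such that
\[z:=1+i\sum_j\epsilon_jz_j^*z_j\]
converges in the Fr\'echet algebra $Z$. Then $\chi(z)=1$. If $\psi(z)$ is real, then $\sum\epsilon_j|\psi(z_j)|^2=0$. In that case all $z_j$ lie in $\m_\psi$, and both products equal $1$ in $R_\pi(\psi)$. So \eqref{eq:test} holds, and $z$ is a chart at $\chi$.

(b) It suffices to treat $n$ characters generating $\Z^n$. Let $w$ be one of the $2n$ products. Write $w=1+b_0+\sum_{j=1}^Nz_jb_j$ with $b_0\in W$, $z_j\in\m_\chi$ and $b_j\in B$. For $\psi$ close to $\chi$, the element
\[b_\psi:=\psi(c)^{-1}\Bigl(b_0+\sum_j\psi(z_j)b_j\Bigr)\]
lies in $W$. Since $w\equiv1+cb_\psi$ modulo $\m_\psi B$, the element $w$ is invertible in $B(\psi)$. Thus all $2n$ products are invertible in the fibres over a neighbourhood $U$ of $\chi$. Any real $z$ vanishing outside $U$ but not at $\chi$ satisfies \eqref{eq:test}.
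\end{proof}

\section*{Example 2: A Fibrewise Trivial System over the Disc Algebra}

We show that self-conjugacy cannot be dropped from Theorem~\ref{thm:fibrewise}(a), even for circle actions on Banach algebras. Let $\mathcal D$ be the disc algebra and
\[Q:=\{(\zeta,a,b)\in\C^3:\ |a|^2+|b|^2=1,\ |a|=|\zeta|\}.\]
Let $A\subseteq C(\T\times Q,M_2(\C))$ consist of the upper triangular functions of $(\lambda,\zeta,a,b)$ whose upper left entry lies in $C(\T,\mathcal D)$ and whose lower right entry lies in $C(Q)$. The circle acts by multiplying $\lambda$, $a$ and $b$. Commuting with the matrix units $E_{11}$ and $E_{12}$ shows that $C_A=Z=\mathcal D$.

The closure of $(\zeta-\zeta_0)C(Q)$ consists of all functions vanishing over $\zeta_0$. So $\diag(\lambda,a)$ is a unit of weight one in the fibre at each $\zeta_0\ne0$, and $\diag(\lambda,b)$ is such a unit at $0$. All fibres are therefore trivial.

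Suppose that $z$ is a chart at $0$. Let $K$ be the component of $0$ in the compact set $\{\zeta:z(\zeta)/z(0)\in[1,\infty)\}$. Then $K$ meets the unit circle. Otherwise $z$ is non-constant and $z/z(0)$ attains its maximum over $K$ at a point of the open disc. The local normal form of a holomorphic function then gives an arc in $K$ with larger values.

Evaluating lower right entries at $t=1/z(\zeta)$ gives an equivariant homomorphism $A_{\{z\}}\to C(Q|_K)$. So there is a continuous $f:Q|_K\to\C^\times$ of weight one. The maps
\[\T^2\to\C^\times,\qquad(\mu,\nu)\mapsto f\bigl(\zeta,|\zeta|\mu,\sqrt{1-|\zeta|^2}\,\nu\bigr)\]
have a bidegree $(d_1,d_2)$ with $d_1+d_2=1$, and it does not depend on $\zeta\in K$. But $d_1=0$ at $\zeta=0$, and $d_2=0$ where $|\zeta|=1$. Hence there is no chart at $0$.

\section{Saturated Graded Algebras and Their Completions}\label{sec:saturated}

From now on $G=\T^n$ and $B$ is a Fr\'echet algebra. The total algebra $A$ is assumed to be complete, but need not be metrizable or locally m-convex. Its isotypic components form a graded subalgebra $A_{\mathrm{fin}}:=\bigoplus_{k\in\Z^n}A_k$, which is dense by Fej\'er's Theorem. For Fr\'echet $B$-bimodules, $E\hot_BF$ is the quotient of $E\hot F$ by the closed span of the elements $xb\otimes y-x\otimes by$.

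\begin{definition}
(Saturated and tame algebras). Let $R=\bigoplus_{k\in\Z^n}R_k$ be a graded algebra with $R_0=B$, with complete locally convex components, and with continuous products $R_k\times R_l\to R_{k+l}$. It is \emph{saturated} if $R_kR_{-k}$ is dense in $B$ for all $k$. It is \emph{tame} if for each m-seminorm $p$ on $B$ there is an m-seminorm $p^+$ such that, for all $k$, all $x\in R_k$ and all $y\in R_{-k}$, there is a constant $C_{x,y}$ with
\begin{equation}\label{eq:tame}
p(ybx)\le C_{x,y}\,p^+(b)\qquad(b\in B).
\end{equation}
\end{definition}

The point is that $p^+$ does not depend on $k$. This resembles the tempered actions of \cite{Sch93}, but no growth condition is placed on the constants.

\begin{proposition}\label{prop:necessary}
If $(A,\T^n,\alpha)$ is a noncommutative principal bundle with fixed point algebra $B$, then $A_{\mathrm{fin}}$ is saturated and tame. If $B^\times$ is open, then $A_{\mathrm{fin}}$ is strongly graded, that is, a Hopf--Galois extension of $B$.
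\end{proposition}

\begin{proof}
Suppose that the ideal $J:=\overline{A_kA_{-k}}$ of $B$ is proper. A Banach completion of $B/J$ has a simple module $N\neq0$, on which $Z$ acts by some $\chi\in\Gamma_Z$. Both $J$ and $\overline{\m_\chi B}$ annihilate $N$. But Lemmas~\ref{lem:eval} and \ref{lem:lift} give $1\in A_kA_{-k}+\overline{\m_\chi B}$, a contradiction. If $B^\times$ is open, the dense ideal $A_kA_{-k}$ equals $B$.

For tameness, extend $p$ to $A$ by composing with the projection onto $B$. Joint continuity gives a continuous seminorm $r$ on $A$ with $p(ybx)\le r(y)r(b)r(x)$. Choose $p^+$ dominating a positive multiple of $r|_B$.
\end{proof}

Part (c) of the next lemma extends an observation of \"Oinert on strongly graded rings, recorded in \cite[Section 2]{AW26}.

\begin{lemma}\label{lem:morita}
Let $R$ be saturated. Then the following assertions hold:
\begin{itemize}
\item[(a)] Each $R_k$ is a Fr\'echet space. Its topology is given by the seminorms $a\mapsto p(ya)$, where $y\in R_{-k}$ and $p$ is an m-seminorm on $B$.
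\item[(b)] Multiplication induces isomorphisms $\mu:R_k\hot_BR_l\to R_{k+l}$.
\item[(c)] $R_k$ contains a unit of $R$ if and only if it is a free right $B$-module of rank one.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be a locally convex left $B$-module and $r$ a continuous seminorm on $N$. Choose $q$ in a fixed countable fundamental family of m-seminorms, and a continuous seminorm $r_1$, with $r(b\xi)\le q(b)r_1(\xi)$. Put $r'(\xi):=\sup_{q(b)\le1}r(b\xi)$. Then $r\le r'\le r_1$ and $r'(b\xi)\le q(b)r'(\xi)$. Choose $e=\sum x_iy_i$ with $x_i\in R_k$, $y_i\in R_{-k}$ and $q(1-e)\le\frac12$, depending only on $q$ and $k$. Then $r'(\xi)\le r'(e\xi)+\frac12r'(\xi)$, and so
\begin{equation}\label{eq:absorb}
r(\xi)\le2\,r'(e\xi)\qquad(\xi\in N).
\end{equation}

(a) Take $N=R_k$. As $ea=\sum x_i(y_ia)$, inequality \eqref{eq:absorb} gives $r(a)\le C\sum p(y_ia)$ for some $p$ in the fundamental family. Only countably many pairs $(p,y_i)$ occur.

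(b) Take $N=R_k\hot_BR_l$. We have $e\xi=\sum x_i\otimes y_i\mu(\xi)$, as one checks on elementary tensors. By \eqref{eq:absorb}, $\mu$ is a topological embedding. Its range is complete and contains the dense subspace $R_kR_{-k}R_{k+l}$.

(c) A unit in $R_k$ is a basis. Conversely, let $u$ be a basis. The inverse $\lambda:R_k\to B$ of $b\mapsto ub$ is continuous by the Open Mapping Theorem. For $\xi\in R_k\hot_BR_{-k}$ we have $((\lambda\otimes\id)\xi)\,u=\lambda(\mu(\xi)u)$, again by checking on elementary tensors. Hence $v:=(\lambda\otimes\id)\mu^{-1}(1)\in R_{-k}$ satisfies $vu=1$. Now $uv-1$ annihilates $u$, and therefore the dense ideal $R_kR_{-k}$. So $uv=1$.
\end{proof}

Tameness turns out to be the only obstruction to a completion.

\begin{theorem}\label{thm:completion}
\emph{(}Existence of completions\emph{)}. For each tame saturated $R$ there is a smooth dynamical system $(A,\T^n,\alpha)$ such that $A$ is a Fr\'echet space and $A_{\mathrm{fin}}=R$, with the given topologies on the components.
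\end{theorem}

\begin{proof}
Fix a countable fundamental family $\mathcal P$ of m-seminorms which is closed under $p\mapsto p^+$. For $p\in\mathcal P$ and $l\in\Z^n$ choose $e=\sum x_iy_i$ with $x_i\in R_l$, $y_i\in R_{-l}$ and $p^+(1-e)\le\frac12$. Put $p_l(b):=\sum_ip(y_ib)$ for $b\in R_l$.

(i) Let $s_N:=\sum_{0\le j<N}(1-e)^j$. Then $p^+(s_N)\le2$ and $1=s_Ne+(1-e)^N$. For $y\in R_{-l}$ and $b\in R_l$, inequality \eqref{eq:tame} gives $p(y(1-e)^Nb)\to0$. Hence
\begin{equation}\label{eq:frame}
p(yb)\le\sum_i\Bigl(\sup_Np(ys_Nx_i)\Bigr)p(y_ib)\le C_y\,p_l(b).
\end{equation}
By Lemma~\ref{lem:morita}(a), the seminorms $p_l$, $p\in\mathcal P$, define the topology of $R_l$.

(ii) We claim that there are constants $C_{k,l}$, depending on $p$, with
\begin{equation}\label{eq:product}
p_{k+l}(ab)\le C_{k,l}\,(p^+)_k(a)\,p_l(b)\qquad(a\in R_k,\ b\in R_l).
\end{equation}
Let $y\in R_{-k-l}$. By the first inequality in \eqref{eq:frame}, applied to $ya\in R_{-l}$, it suffices to bound $p(yas_Nx_i)$ by a multiple of $(p^+)_k(a)$, uniformly in $N$. Choose $f=\sum y_j'x_j'$ with $y'_j\in R_{-l}$, $x'_j\in R_l$ and $p(1-f)\le\frac12$. Then $p(c)\le2p(fc)$ for $c\in B$. Since $x_j'ya\in B$, inequality \eqref{eq:tame} gives
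\[p(yas_Nx_i)\le2\sum_jp\bigl(y_j'(x_j'yas_N)x_i\bigr)\le C\sum_jp^+(x_j'ya)\,p^+(s_N)\le C'(p^+)_k(a).\]
The last step is \eqref{eq:frame} for $p^+$ and $x'_jy\in R_{-k}$. This proves the claim.

(iii) For a weight $w:\Z^n\to[1,\infty)$ and $p\in\mathcal P$ put
\[w'(k):=\max\{1,\ C_{i,j}\,w(i+j):\ |i|,|j|\le|k|\}.\]
Then $C_{k,l}\,w(k+l)\le w'(k)w'(l)$ for all $k,l$. Let $\mathcal W$ be a countable set of weights which contains $1$ and is closed under these operations and under multiplication by $1+|k|$. Let $A$ be the space of all $a\in\prod_kR_k$ with
\[\|a\|_{p,w}:=\sum_kw(k)\,p_k(a_k)<\infty\qquad(p\in\mathcal P,\ w\in\mathcal W).\]
This is a Fr\'echet space in which $R$ is dense. By \eqref{eq:product} we have $\|ab\|_{p,w}\le\|a\|_{p^+,w'}\|b\|_{p,w'}$ on $R$, so the multiplication extends continuously to $A$. The action $(\alpha_\tau a)_k:=\tau^ka_k$ is smooth because $\mathcal W$ is closed under multiplication by $1+|k|$. Its isotypic components are the $R_k$.
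\end{proof}

\section{Classification of Noncommutative Principal Torus Bundles}\label{sec:class}

As in \cite{Wa12}, we classify up to completion. Two bundles $A,A'$ with fixed point algebra $B$ are \emph{equivalent} if there is an isomorphism of graded algebras $A_{\mathrm{fin}}\to A'_{\mathrm{fin}}$ which is the identity on $B$. By Proposition~\ref{prop:necessary} and Lemma~\ref{lem:morita}(a), it is a homeomorphism on each component.

\begin{notation}
Let $\Pic(B)$ be the group of isomorphism classes of Fr\'echet $B$-bimodules which are invertible for $\hot_B$. Tensoring with such a bimodule $E$ is an equivalence of categories. So the continuous bimodule endomorphisms of $E$ are the left multiplications by elements of $C_B$.

Let $\varphi:\Z^n\to\Pic(B)$ be a homomorphism, with representatives $E_k$ and $E_0=B$. The rule $xc=(k.c)x$ for $x\in E_k$ defines an action of $\Z^n$ on $C_B$. We write $Z_\varphi$ for its fixed point algebra.

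Choose isomorphisms $\mu_{k,l}:E_k\hot_BE_l\to E_{k+l}$, given by the module structures if $k=0$ or $l=0$. The two resulting isomorphisms $E_k\hot_BE_l\hot_BE_m\to E_{k+l+m}$ differ by some $\omega(k,l,m)\in C_B^\times$. Comparing the bracketings of four factors shows that $\omega$ is a $3$-cocycle. Every other choice of $\mu$ has the form $\nu\mu$ for a normalized $2$-cochain $\nu$ with values in $C_B^\times$, and this changes $\omega$ by the coboundary of $\nu$. We obtain a class $o(\varphi)\in H^3(\Z^n,C_B^\times)_\varphi$. Consider the following conditions:
\begin{itemize}
\item[(O)] $\varphi$ is \emph{unobstructed}: $o(\varphi)=0$.
\item[(T)] $\varphi$ is \emph{tame}: \eqref{eq:tame} holds with $ybx:=\mu_{-k,k}(yb\otimes x)$.
\item[(L)] $\varphi$ is \emph{locally free}: for each $\chi\in\Gamma_{Z_\varphi}$ there is $z\in Z_\varphi$ with $\chi(z)\in\R^\times$ such that every $(E_k)_{\{z\}}$ is a free right $B_{\{z\}}$-module of rank one.
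\item[(F)] $\varphi$ is \emph{fibrewise free}: for each $\chi\in\Gamma_{Z_\varphi}$, every $E_k(\chi)$ is a free right $B(\chi)$-module of rank one.
\end{itemize}
All four depend only on $\varphi$. For (T), note that changing $\mu$ multiplies $ybx$ by a central unit. Condition (T) is automatic if $B$ is a Banach algebra.
\end{notation}

\begin{theorem}\label{thm:class}
\emph{(}Classification Theorem\emph{)}. Let $B$ be a Fr\'echet algebra.
\begin{itemize}
\item[(a)] Each noncommutative principal $\T^n$-bundle $A$ with fixed point algebra $B$ defines a homomorphism $\varphi_A:\Z^n\to\Pic(B)$, $k\mapsto[A_k]$.
\item[(b)] A homomorphism $\varphi$ arises in this way if and only if it satisfies \emph{(O)}, \emph{(T)} and \emph{(L)}. If $Z_\varphi$ is self-conjugate, \emph{(L)} may be replaced by \emph{(F)}. The bundles belonging to $\varphi$ are strict if and only if \emph{(L)} holds with real elements $z$.
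\item[(c)] For such a $\varphi$, the equivalence classes of bundles with $\varphi_A=\varphi$ form a principal homogeneous space under $H^2(\Z^n,C_B^\times)_\varphi$. Each class contains a smooth system on a Fr\'echet space.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:morita}, a saturated algebra $R$ over $B$ defines a homomorphism $k\mapsto[R_k]$. With Proposition~\ref{prop:necessary} this proves (a).

(ii) Fix $\varphi$. Up to isomorphism, the saturated algebras with invariant $\varphi$ are the spaces $\bigoplus E_k$ with a multiplication $\mu$ for which $\omega=1$. Such a $\mu$ exists if and only if (O) holds, and then all others are the $\nu\mu$ with $\nu$ a $2$-cocycle. A graded isomorphism fixing $B$ acts on each $E_k$ as multiplication by some $c(k)\in C_B^\times$. Hence $\nu\mu$ and $\nu'\mu$ give isomorphic algebras exactly when $\nu$ and $\nu'$ are cohomologous. This is the argument of \cite{CG01,SW17a}.

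(iii) Let $A$ be any complete system for which $A_{\mathrm{fin}}$ is saturated with invariant $\varphi$. Since $A_{\mathrm{fin}}$ is dense, $Z=Z_\varphi$. By Lemma~\ref{lem:lift}(b), the isotypic components of $A_{\{z\}}$ and $A(\chi)$ are the Fr\'echet spaces $(E_k)_{\{z\}}$ and $E_k(\chi)$. They form graded algebras over the Fr\'echet algebras $B_{\{z\}}$ and $B(\chi)$. These are saturated, because the closed ideals in question contain $1$. By Lemma~\ref{lem:morita}(c), $A_{\{z\}}$ is trivial if and only if all $(E_k)_{\{z\}}$ are free of rank one, and likewise for $A(\chi)$.

So $A$ is a noncommutative principal bundle if and only if (L) holds, and a strict one if and only if (L) holds with real $z$. For self-conjugate $Z_\varphi$, Theorem~\ref{thm:fibrewise}(a) allows us to use (F) instead of (L).

(iv) Conditions (O), (T) and (L) are necessary by (ii), Proposition~\ref{prop:necessary} and (iii). If they hold, then every algebra in (ii) is tame. It has a smooth completion by Theorem~\ref{thm:completion}, and this is a noncommutative principal bundle by (iii). The same argument works with (F) in the self-conjugate case. This proves (b) and (c).
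\end{proof}

\begin{remark}
(Tameness is not automatic). Let $B=C^\infty(\R)$, $n=1$, and let $E_k$ be $B$ twisted by the translation by $k$. Then (O) holds, and (L) holds with $z=1$. But no single continuous seminorm controls $b(k)$ for all $k\in\Z$, so (T) fails. The algebraic crossed product $B\rtimes\Z$ therefore belongs to no locally convex dynamical system with fixed point algebra $B$.
\end{remark}

\section*{Example 3: Bundles over a Compact Manifold}

Let $B=C^\infty(M)$ with $M$ compact. Dense ideals of $B$ equal $B$, so invertible Fr\'echet bimodules are invertible algebraically. Hence $\Pic(B)\cong H^2(M,\Z)\rtimes\Diff(M)$ (cf.\ \cite{BW04}). A homomorphism $\varphi$ thus consists of an action $\sigma$ of $\Z^n$ on $M$ and compatible line bundles $L_k$, with $E_k=\Gamma L_k$ as a right module. It is tame, because composition with a diffeomorphism is bounded in each $C^r$-norm. The algebra $Z_\varphi=C^\infty(M)^\sigma$ is self-conjugate and regular.

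Let $\chi$ be evaluation at $x\in M$, and let $F_x$ be the set of points which no function in $Z_\varphi$ separates from $x$. This set is the spectrum of $B(\chi)$. A generator of $E_k(\chi)$ has no zero on $F_x$. Conversely, if $u\in\Gamma L_k$ has no zero on $F_x$, then $|u|^2$ is invertible in $B(\chi)$, so $u$ is a basis of $E_k(\chi)$. Thus (F) says that each $L_k$ is trivial on each $F_x$. By Theorem~\ref{thm:fibrewise}(b), all resulting bundles are strict.

For $n=1$ the groups $H^2$ and $H^3$ vanish. So \emph{noncommutative principal circle bundles over $M$ correspond bijectively, up to completion, to pairs $(\sigma,c)\in\Diff(M)\times H^2(M,\Z)$ such that $c$ vanishes on every $F_x$.} For $\sigma=\id$ this is the classification by the Chern class.

Now let $M=\R^2/\Z^2$ and let $\sigma$ be the translation by $(a,b)$. These data underlie the quantum Heisenberg manifolds \cite{AEE98}. The sets $F_x$ are the orbit closures. Hence a class $c\neq0$ gives a noncommutative principal bundle if and only if $1,a,b$ are rationally dependent, although the grading is strong for all $a,b$.

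\section{Outlook: Towards Non-Abelian Structure Groups and General Base Algebras}

Two extensions are not settled by our methods. The proof of Theorem~\ref{thm:fibrewise}(b) uses that finitely many characters generate the dual of a torus. For a non-abelian group, $\pi$-units pass to tensor products, but not obviously to direct summands.

\begin{problem}
(Real charts for non-abelian groups). Let a compact Lie group act on a unital $C^*$-algebra with trivial fibres. By Theorem~\ref{thm:fibrewise}(a) this is a noncommutative principal bundle. Is it always strict?
\end{problem}

Theorem~\ref{thm:class} answers \cite[Open Problem 9.1]{Wa13} for Fr\'echet algebras, but not for all locally convex algebras. Some hypothesis on $B$ is natural, since Definition~\ref{def:ncp} imposes no condition when $Z$ has no continuous characters.

\begin{problem}
(More general base algebras). Extend Theorem~\ref{thm:class} to base algebras which are not metrizable or not locally m-convex, and to non-abelian compact groups.
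\end{problem}

\end{document}
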